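# Two-step melting of checkerboard and striped supersolids of bosons on a square lattice: A rigorous study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider softcore bosons on the square lattice with hopping $t$, chemical potential $\mu$, and on-site, nearest and next nearest neighbor repulsions $U,V_1,V_2$. Cluster mean field theory predicts that their supersolids survive at positive temperature and melt in at least two steps. We prove this in the thermodynamic limit at large finite filling, for every ratio of the interactions in the checkerboard regime $4V_2<U<4(V_1-V_2)$ and in the striped regime $2V_1<U<4V_2$. If $\sqrt{U\mu}\ll t\ll\mu$ and $\mu\ll T\ll t^2/U$, long range density order coexists with a positive superfluid stiffness and a power law lower bound on the one-body density matrix. For $t\mu/U\ll T\ll\mu^2/U$ the system is a normal solid, and for $T\gg\mu^2/U$ it is a normal fluid. The proof uses no reflection positivity and no truncation of the occupation numbers.

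## 1. Introduction

A supersolid carries a superflow while its density spontaneously forms a periodic pattern. Lattice bosons with interactions beyond a single site are the standard setting for this phase. Since cold atom experiments run at positive temperature, one wants to know whether both orders survive thermal fluctuations, and which is lost first.

Malakar, Sinha and Sinha [1] studied these questions for the extended Bose Hubbard model with a $2\times2$ cluster mean field theory. They found checkerboard and striped supersolids (SS) that reach the normal fluid (NF) in at least two steps, for instance through a density wave (DW). They also point out that their method cannot capture Berezinskii-Kosterlitz-Thouless (BKT) physics, which governs planar superfluidity at $T>0$. Monte Carlo simulations find softcore supersolids in the ground state [2] and successive thermal transitions in related models [3].

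The rigorous results known to us treat the two orders separately. Quantum Pirogov-Sinai theory [4] describes gapped solids at small hopping, and a recent Peierls argument covers some gapless magnets [5]. Reflection positivity gives condensation of half filled hardcore bosons with an externally imposed density modulation [6]. Condensation of the dilute three dimensional gas has recently been announced [7]. The BKT phase is established for classical rotators [8], also with independent dilution [9]. We know of no earlier proof that this quantum model has a supersolid phase at $T>0$, or that the phase melts in two steps.

Here we prove both statements and determine the melting temperature of the crystal up to a constant factor. Two difficulties arise. First, the ordered state is gapless, and the four stripe patterns are not all related by translations. We compare the patterns by an entropy inequality. Second, the superflow must pass through a fluctuating crystal with correlated defects. We extract exactly Gaussian currents from the world lines and treat them by a multiscale argument that needs only a Peierls bound on the defects.

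Sec. 2 introduces the model and two estimates. Sec. 3 states and proves the theorem, Sec. 4 summarizes the phases, and Sec. 5 concludes. Two longer arguments are given in the appendices.

## 2. Model and method

On the $L\times L$ torus with $L$ even, let
$$H=-t\sum_{\langle x,y\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+E(n),$$
$$E(n)=\frac U2\sum_x n_x(n_x-1)+V_1\sum_{\langle x,y\rangle}n_xn_y+V_2\sum_{\langle\langle x,y\rangle\rangle}n_xn_y-\mu\sum_xn_x ,$$
with $t,U>0$ and $V_1,V_2\ge0$. Averages are grand canonical at $T=1/\beta$, and $F(H)=-T\log\operatorname{Tr}e^{-\beta H}$. Distances are in the maximum norm. Expanding in the hopping gives the world line representation, in which histories $n(\tau)$ have positive weights and each jump carries a factor $t$.

### 2.1. Interaction regimes and order parameters

Fix $v_i=V_i/U$ in one of the two regimes that form Case III of [1]:

- **CB:** $4V_2<U<4(V_1-V_2)$. Put $w=1+4v_2$ and $\mathcal Q=\{(\pi,\pi)\}$.
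- **STR:** $2V_1<U<4V_2$. Put $w=1+2v_1$ and $\mathcal Q=\{(\pi,0),(0,\pi)\}$.

In both cases $1\le w<2$. The letter $C$ denotes constants that depend only on $v_1,v_2$. We assume $\mu\ge t\ge U$ and set
$$\rho=\frac{\mu+U/2}{wU},\qquad \mathcal E=U\rho^2,\qquad R=\max\{\rho,\sqrt{T/U}\},\qquad \nu_x=n_x/\rho .$$
Thus $\mu/2\le U\rho\le3\mu/2$.

Up to a constant, $E=\mathcal E\sum_Pg(\nu_P)$, where $P$ runs over plaquettes. Number the corners cyclically and put $\Sigma=\nu_1+\dots+\nu_4$. In the two regimes, respectively,
$$16g=w(\Sigma-2)^2+2(4v_1-w)(\nu_1+\nu_3)(\nu_2+\nu_4)+(1-4v_2)[(\nu_1-\nu_3)^2+(\nu_2-\nu_4)^2],$$
$$16g=w(\Sigma-2)^2+(1-2v_1)(\nu_1-\nu_2+\nu_3-\nu_4)^2+4(4v_2-1)(\nu_1\nu_3+\nu_2\nu_4).$$
So $g\ge0$ grows quadratically, and it vanishes exactly on the two checkerboards or the four stripes. We call these configurations $q_x\in\{0,1\}$ *patterns*. A pattern is determined by its values on one bond. Rotations about a plaquette center permute the patterns transitively.

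Density order is measured by $\mathsf S(Q)=L^{-4}\langle|\sum_xe^{iQ\cdot x}n_x|^2\rangle$. The stiffness $\Upsilon$ is the second derivative of $F$ with respect to a total horizontal phase twist. It equals $T\langle W^2\rangle$, where $W$ is the horizontal winding number. The superfluid fraction used in [1] corresponds to $\Upsilon/2t$.

A random set $X$ is *$\varepsilon$-sparse* if $\mathbb P(A\subset X)\le\varepsilon^{|A|}$ for all $A$. Bounded neighborhoods of such sets, and unions of a bounded number of them, are $C\varepsilon^{1/C}$-sparse. No independence is needed for this.

### 2.2. Two estimates

A Hamiltonian $H'$ on a set of sites is *admissible* if its hopping amplitudes satisfy $0\le t_e\le CUR$ and its diagonal part satisfies
$$E'(n)-E'(n-1_x)\ge Un_x/4-CUR .$$

**Lemma 1.** *If $H'$ is admissible, then $\langle n_x^2\rangle'\le CR^2$. Changing $k$ amplitudes by at most $t'$, within the admissible range, changes $F$ by at most $Ct'Rk$.*

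*Proof.* In an eigenbasis, the inequality $e^u\ge1+u$ gives $\langle a_xa_x^\dagger\rangle'\ge\langle a_x^\dagger a_x\rangle'+\beta\langle a_x^\dagger[a_x,H']\rangle'$. Hence
$$\langle n_x(E'(n)-E'(n-1_x))\rangle'\le T+\sum_yt_{xy}\langle a_x^\dagger a_y\rangle'.$$
For $m^2=\max_x\langle n_x^2\rangle'$, Cauchy-Schwarz yields $m^2\le4R^2+CRm$. The second claim follows from $|\partial F/\partial t_e|\le2m$. ∎

**Lemma 2.** *Let $T\le\mathcal E$ and $\beta_0=\min(\beta,1/\mu)$. Let $X(n)$ depend on $k$ sites and change by at most $CU\rho$ in one jump. If $H'$ and $H'-X$ are admissible with hopping $t$, then*
$$\langle e^{\beta_0X}\rangle'\le\exp\big(\beta_0[F(H')-F(H'-X)+Ct\rho k]\big).$$

*Proof.* Along a history, $\beta_0X(n(0))\le\int_0^{\beta_0}X\,d\tau+CN$, where $N$ counts the jumps touching the $k$ sites. Therefore $e^{\beta_0X}e^{-\beta_0H'}\le e^{-\beta_0H''}$ entrywise, where $H''$ is $H'-X$ with those hopping amplitudes multiplied by $e^C$. By Hölder's inequality for traces,
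$$\operatorname{Tr}e^{-\beta_0H''}e^{-(\beta-\beta_0)H'}\le e^{-\beta_0F(H'')-(\beta-\beta_0)F(H')}.$$
Lemma 1 compares $F(H'')$ with $F(H'-X)$. ∎

## 3. Finite temperature phases

**Theorem.** *Fix $v_1,v_2$ in regime CB or STR, and fix $\zeta>0$. There is a constant $C_0$ such that the following hold whenever $t\ge U$, $\mu\ge C_0t$ and $L$ is large.*

*(a) If $0<T\le\mu^2/(C_0U)$, then $\sum_{Q\in\mathcal Q}\mathsf S(Q)\ge\rho^2/8$.*

*(b) If $C_0\mu\le T\le t^2/(C_0U)$, then in addition $\Upsilon\ge T/81$ and*
$$\langle a_x^\dagger a_y\rangle\ge\tfrac1{40}(2+|x-y|)^{-\zeta}\qquad\text{for }1\le|x-y|\le L/100 .$$

*(c) If $T\ge C_0t\mu/U$, then $\langle a_x^\dagger a_y\rangle\le CRe^{-|x-y|}$, and $\Upsilon\to0$ as $L\to\infty$.*

*(d) If $T\ge C_0\mu^2/U$, then $\mathsf S(Q)\le CT/(UL^2)$ for every wave vector $Q\ne0$ of the torus.*

Below, $o(1)$ denotes quantities that tend to zero as $C_0\to\infty$, uniformly in the volume.

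### 3.1. Density order

As a function of $\nu_1$, the plaquette energy $g$ equals $(\nu_1-m)^2/8$ plus a constant, where
$$m=w-2v_1(\nu_2+\nu_4)-4v_2\nu_3. \tag{1}$$
In a pattern, $m=1$ at filled sites and $m<0$ at empty sites. Fix $\eta\le1/16$ so that $m\le0$ at an empty site whenever the other three corners are within $\eta$ of the pattern. Fix $g_0\in(0,1)$ so that $g<g_0$ forces a plaquette to be within $\eta$ of a pattern.

Tile the torus by $2\times2$ *cells*. Two cells are adjacent if they touch along a side or at a corner. For a set $\Lambda$ of cells, $\partial\Lambda$ consists of its cells adjacent to the complement. Let $H_\Lambda$ contain the hopping terms and the terms $\mathcal Eg(\nu_P)$ that lie inside $\Lambda$, and put
$$H^q_\Lambda=H_\Lambda+\mathcal E\sum_{c\in\partial\Lambda}\pi_c^q,\qquad \pi^q_c=\min\Big\{1,\big(\max_{x\in c}|\nu_x-q_x|-\eta\big)_+\Big\}.$$
This Hamiltonian is admissible because each cell is a plaquette. For the whole torus it is $H$, up to a constant.

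A cell of $\Lambda$ is *bad* if it meets a plaquette of $\Lambda$ with $g\ge g_0$, or if it lies in $\partial\Lambda$ and has $\pi_c^q>0$. Every other cell of $\Lambda$ is *good* and is labelled by the pattern it approximates. Cells outside $\Lambda$ are declared good with label $q$. Adjacent good cells have the same label, because a bond determines the pattern and good cells of $\partial\Lambda$ have label $q$.

**Proposition 3.** *Under the assumptions of (a), the bad cells of the torus are $o(1)$-sparse. Any two cells are good with the same label with probability $1-o(1)$.*

*Proof.* Fix a small $\delta>0$, to be chosen in Step 2. We show by induction on $|\Lambda|$ that, for every proper subset $\Lambda$ and every $q$, the Gibbs state of $H_\Lambda^q$ satisfies
$$\|\nu_x-q_x\|:=\langle(\nu_x-q_x)^2\rangle^{1/2}\le\delta\qquad(x\in\Lambda). \tag{2}$$

*Step 1: changing the pattern of a region.* Suppose that (2) holds for all sets with $|\Lambda|$ cells. We claim that for any $q,q'$ there is a state on $\Lambda$ that satisfies (2) with pattern $q$ and has
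$$\langle H_\Lambda\rangle-T\operatorname{Ent}\le F(H_\Lambda^{q'})+C(\delta\mathcal E+t\rho)|\partial\Lambda|. \tag{3}$$
Here $\operatorname{Ent}$ is the von Neumann entropy.

Let $\Lambda'$ be the image of $\Lambda$ under a rotation that preserves the tiling and takes $q'$ to $q$. Let $\varrho$ be the Gibbs state of $H^q_{\Lambda'}$, whose free energy is $F(H^{q'}_\Lambda)$. Put all translates of $\Lambda'$ by even vectors in a uniformly random order. Assign each cell of $\Lambda$ to the first translate that covers it. This cuts $\Lambda$ into pieces. Give each piece the corresponding translated marginal of $\varrho$, and take the tensor product. The resulting state satisfies (2).

Each cell of $\Lambda$ is a copy of a uniformly distributed cell of $\Lambda'$. So each cell of $\Lambda'$ is used once on average. Order the cells of $\Lambda'$. Strong subadditivity gives, for $Y\subset\Lambda'$,
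$$\operatorname{Ent}(\varrho_Y)\ge\sum_{c\in Y}\operatorname{Ent}_\varrho(c\mid\text{all earlier cells of }\Lambda').$$
The mean entropy of the new state is therefore at least $\operatorname{Ent}(\varrho)$. This is Shearer's argument [10].

Two adjacent cells lie in different pieces with probability at most $2|\partial\Lambda|/|\Lambda|$. Hence on average at most $C|\partial\Lambda|$ terms of $H_\Lambda$ are cut. A term $O$ of $H_{\Lambda'}$ has on average $m_O\le1$ intact copies. Since $\Lambda$ and $\Lambda'$ carry equally many terms, $\sum_O(1-m_O)$ equals the mean number of cut terms. By (2), every term has expectation at most $C(\delta\mathcal E+t\rho)$ in absolute value, in both states. As $\pi_c^q\ge0$, some ordering satisfies (3).

*Step 2: the cost of contours.* Now let $\Lambda$ be arbitrary, possibly the torus, and assume (2) for smaller sets. Fix a nonempty set $S\subset\Lambda$ of cells. Fix a label for each component of its complement in the torus, equal to $q$ on components that are not contained in $\Lambda$. Consider the event that all cells of $S$ are bad and all cells adjacent to $S$ are good with the prescribed labels. We claim that its probability is at most $\epsilon^{|S|}$, with $\epsilon=o(1)$.

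Let $\Lambda_{q'}$ be the part of $\Lambda\setminus S$ with prescribed label $q'$, and put
$$X=\mathcal E\Big[\sum_{P\subset\Lambda,\ P\text{ meets }S}\min(g(\nu_P),g_0)+\sum_{c\in S\cap\partial\Lambda}\pi^q_c-\sum_{q'}\sum_{c\in\partial\Lambda_{q'}\setminus\partial\Lambda}\pi_c^{q'}\Big].$$
On the event, the last sum vanishes. Each cell of $S$ meets a plaquette with $g\ge g_0$ or is a boundary cell with $\pi_c^q\ge1/2$. Hence $X\ge g_0\mathcal E|S|/4$.

In $H^q_\Lambda-X$, remove the hopping that touches $S$ by Lemma 1. Drop the nonnegative remainders of the plaquettes that meet $S$ and are not cells. What is left is $\sum_{q'}H^{q'}_{\Lambda_{q'}}$ together with a term $\mathcal E(g-g_0)_+$ for each cell of $S$. Each such cell has partition function at most $C\rho^4$, since $\beta\mathcal E\ge1$. Thus
$$F(H_\Lambda^q-X)\ge\sum_{q'}F(H^{q'}_{\Lambda_{q'}})-|S|\,[T\log(C\rho^4)+Ct\rho].$$

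For an upper bound on $F(H_\Lambda^q)$ we use a product trial state. On $\Lambda_q$ take the Gibbs state of $H^q_{\Lambda_q}$. On $\Lambda_{q'}$ with $q'\neq q$ take the state of Step 1, noting that $|\partial\Lambda_{q'}|\le8|S|$. On $S$ let the $n_x$ be independent and uniform on the integers in $[\rho q_x,\rho q_x+\delta\rho]$. Every site then satisfies (2), so
$$F(H_\Lambda^q)\le\sum_{q'}F(H^{q'}_{\Lambda_{q'}})+|S|\,[C\delta\mathcal E+Ct\rho-4T\log(\delta\rho/2)].$$
The terms $\log\rho$ cancel in the difference. By Lemma 2 and Markov's inequality, the probability of the event is at most
$$\exp\Big(-\beta_0\mathcal E|S|\Big[\frac{g_0}4-C\delta-\frac{Ct}\mu-\frac{4T}{\mathcal E}\log\frac C\delta\Big]\Big).$$
Choose $\delta$ with $C\delta\le g_0/8$. The claim follows because $\beta_0\mathcal E\ge C_0/4$.

*Step 3: summation.* We reveal connected components of bad cells one at a time, together with the labels of the adjacent cells. Let $S$ be the union of the components revealed so far. Call a cell *known* if it is adjacent to $S$, lies outside $\Lambda$, or has had its label specified at the start.

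Suppose that a component of the complement of $S$ contains known cells $c,c'$ with different labels, and take the first such pair in a fixed order. Then some unrevealed bad component $\gamma$ lies within $10|\gamma|$ cells of $\{c,c'\}$. Otherwise every unrevealed component lies in a planar patch and has $c,c'$ in its exterior. The exterior boundary of such a component is connected [11] and consists of good cells. A path from $c$ to $c'$ avoiding $S$ could then be rerouted around these components one by one. The result would be a path of good cells joining different labels, which is impossible.

Reveal the first such $\gamma$, and continue until no such pair remains. Step 2 applies to the final set $S$. Given the past, the choices in one step have total weight at most
$$\sum_{k\ge1}Ck^2(C\epsilon)^k=o(1).$$
By induction over the tree of choices, all continuations of a given history have total weight at most 1.

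To bound the probability that all cells of a set $A$ are bad, start from the components meeting $A$. Their total weight is at most $(C\sqrt\epsilon)^{|A|}$. To bound the probability that two cells are good with different labels, start from $S=\emptyset$ with these labels specified. At least one step is then forced, so the probability is $o(1)$.

For the torus, these are the claims of the proposition. For a proper $\Lambda$, comparison with an outside cell shows that each cell is good with label $q$ with probability $1-o(1)$.

*Step 4: closing the induction.* Fix $x\in\Lambda$. Let $m_x$ be the average of (1) over the plaquettes of $\Lambda$ containing $x$, and put $b_x=|(m_x)_+-q_x|$. Let $\nu^*$ be the point of $[q_x-b_x,q_x+b_x]$ nearest to $\nu_x$. Replacing $\nu_x$ by $\nu^*$ lowers the plaquette energy by at least $\mathcal E(\nu_x-\nu^*)^2/8$ and does not raise $\pi^q$.

Modify the Gibbs state in two stages. First dephase it in the occupation numbers within distance 1 of $x$. This does not lower the entropy, and it costs energy at most $Ct\rho$. Then replace $n_x$ by a uniform element of $\lceil\rho\nu^*\rceil+\{0,\dots,\lfloor\alpha\rho\rfloor\}$, where $1/\rho\le\alpha\le1$. The spread costs energy at most $C\alpha\mathcal E$. The conditional entropy of $x$ given the other sites was at most $\log(C\rho)$, by Lemma 1. By concavity it is now at least $\log(\alpha\rho)$. Since the Gibbs state minimizes the free energy,
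$$\|\nu_x-\nu^*\|^2\le C\big[\alpha+t/\mu+(T/\mathcal E)\log(C/\alpha)\big].$$
Taking $\alpha=C_0^{-1/2}$ gives $\|\nu_x-q_x\|\le\|b_x\|+o(1)$.

Let $d_0$ and $d_1$ be the maxima of $\|\nu_x-q_x\|$ over empty and filled sites. At an empty site $b_x\le w$, and $b_x=0$ with probability $1-o(1)$ by Step 3. So $d_0=o(1)$. At a filled site, (1) gives $\|b_x\|\le(w-1)d_1+Cd_0$. Since $w<2$, also $d_1=o(1)$. Thus (2) holds for large $C_0$. ∎

*Proof of (a).* Put $u_c=(\sum_{x\in c}e^{iQ\cdot x}\nu_x)_{Q\in\mathcal Q}$. This vector has length 2 in a pattern. Let $e$ be the unit vector associated with the label of a reference cell, with $e=0$ if that cell is bad. Proposition 3 and Lemma 1 give $\langle e\cdot u_c\rangle\ge2-4\eta-o(1)\ge3/2$ for each of the $L^2/4$ cells. Hence $\sum_Q\mathsf S(Q)\ge9\rho^2/64$. ∎

### 3.2. Superfluidity

We first state the estimate for Gaussian currents that is proved in Appendix A.

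For a real function $\psi$ on plaquettes, let $\partial\psi$ be the flow that circulates $\psi(f)$ around each plaquette $f$. Fix an integer flow $\gamma$. Given a set $\mathcal F$ of *frozen* bonds and a set $\mathcal P$ of *pinned* plaquettes, put
$$\Gamma(\mathcal F,\mathcal P)=\{\gamma+\partial\psi:\ \psi\in\mathbb Z\text{ on }\mathcal P,\ \ \gamma+\partial\psi=0\text{ on }\mathcal F\}.$$
We write $\Gamma(\mathcal F)$ when all plaquettes are pinned. Each such set is empty or is a coset $\sigma+G$ of a closed group $G$ of flows. Using Haar measure on $G$, define
$$z_G(b)=\int_Ge^{-\|b+j\|_2^2/2K}dj,\qquad \mathcal R(\sigma+G)=\inf_b\frac{\sqrt{z_G(b+\sigma)z_G(b-\sigma)}}{z_G(b)},$$
where $b$ ranges over all real flows. Put $\mathcal R(\emptyset)=0$. This ratio is suggested by the inequality of Regev and Stephens-Davidowitz [12], which we do not need. Plaquettes joined across frozen bonds form *clusters*.

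**Proposition 4.** *There are absolute constants $K_0,\varepsilon_0,C_1$ with the following property. Let $K\ge K_0$ and let $L$ be large. Let $\mathcal F$ be random, and suppose that the plaquettes in clusters of size greater than two form an $\varepsilon_0$-sparse set. Then each of these bounds holds with probability at least $4/5$:*

- *$\mathcal R(\Gamma(\mathcal F))\ge\frac12(2+|x-y|)^{-C_1/K}$, if $\gamma$ is a shortest path from $x$ to $y$ and $1\le|x-y|\le L/100$;*
- *$\mathcal R(\Gamma(\mathcal F))\ge\frac12e^{-16/K}$, if $\gamma$ is a horizontal loop around the torus.*

*Proof of (b).* Fix $K\ge\max(K_0,C_1/\zeta,100)$. We then choose $\alpha$ small, $z_*$ large, and finally $C_0$ large.

*Step 1: trajectories.* Take the trace in coherent states with squared amplitudes $s_x$, and use the Feynman-Kac formula for each particle number. This leads to the positive measure
$$dM=\prod_xe^{-s_x}ds_x\ \sum_N\frac1{N!}\prod_{i=1}^N\Big(\sqrt{s_{\omega_i(0)}s_{\omega_i(\beta)}}\,d\omega_i\Big)\,e^{-\int_0^\beta E(n(\tau))d\tau}.$$
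Here $d\omega=t^kd\tau_1\cdots d\tau_k$ for a trajectory with $k$ ordered jumps. Integration over the phases fixes $\Delta=n(0)-n(\beta)$, which is the divergence of the total current. The partition function is $Z=M(\Delta=0)$, and for $x\ne y$ and either sign,
$$Z\langle a_x^\dagger a_y\rangle=\int\sqrt{s_xs_y}\ \mathbf 1[\Delta=\pm(1_x-1_y)]\,dM. \tag{4}$$
Let $\mathbb P=M(\,\cdot\mid\Delta=0)$. Under $\mathbb P$ and given the trajectories, the $s_x$ are independent Gamma variables of shape $n_x(0)+1$.

Declare each trajectory with exactly one jump *special*, independently with probability
$$p=z_*\alpha^{-3/2}(\beta t^2/U)^{-1/2}.$$
This is at most 1 for large $C_0$. Fix $s$ and the other trajectories, which we call the background. Apart from their mutual interaction, the special trajectories that cross $e=\{x,y\}$ in the two directions have Poisson weights with total intensities $z_e,z_e'$. Each intensity equals $p\beta t\sqrt{s_xs_y}\,e^{\beta\mu}$ times an average of $e^{-\Phi}$, where $\Phi\ge0$ is the time integrated interaction with the background.

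Let $k_e$ count the special trajectories on $e$, and let $J_e$ be their net current. Their mutual interaction is a product of factors $e^{-\Phi_{ee'}}$ over pairs of bonds within distance 1, including $e=e'$. With $\kappa=\beta\max(U,V_1,V_2)$ we have $0\le\Phi_{ee'}\le\kappa(k_e^2+k_{e'}^2)$. Write
$$e^{-\Phi_{ee'}}=e^{-\kappa(k_e^2+k_{e'}^2)}+\text{nonnegative remainder}, \tag{5}$$
and include the choice of a term in the configuration.

Suppose that no pair containing $e$ chooses the remainder. Then the special trajectories on $e$ decouple from all other special trajectories. Integrating them at fixed current gives, with $\kappa'=C\kappa$,
$$\varphi(J)=\sum_{k-k'=J}\frac{z^kz'^{k'}}{k!\,k'!}e^{-\kappa'(k+k')^2}.$$

*Step 2: a Gaussian component.* Let $\varphi_0$ be the same sum with $\kappa'=0$. In terms of Bessel functions, $\varphi_0(J)=(z/z')^{J/2}I_J(2\sqrt{zz'})$. With these weights, the mean of $(k+k')^2$ at fixed $J$ is $J^2+4zz'$. By Jensen's inequality,
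$$\varphi_1(J):=\varphi_0(J)e^{-\kappa'(J^2+4zz')}\le\varphi(J)\le\varphi_0(J).$$

The sequence $l_J=\log(I_J/I_{J+1})$ is nondecreasing, since convolution preserves log-concavity. The Bessel recurrence reads $e^{l_{J-1}}-e^{-l_J}=J/\sqrt{zz'}$, and so
$$\sinh l_{J-1}\le J/(2\sqrt{zz'})\le\sinh l_J .$$
It follows that all second differences of $\log\varphi_1$ lie in $[-\vartheta,0]$, where $\vartheta=(zz')^{-1/2}+2\kappa'$. For $b\in\mathbb Z$, the exponential $\ell_b(J)=\varphi_1(b)[\varphi_1(b+1)/\varphi_1(b)]^{J-b}$ therefore lies between $\varphi_1(J)$ and $\varphi_1(J)e^{\vartheta(J-b)^2}$. Put
$$\chi_b(J)=\frac{\ell_b(J)\,e^{-(J-b)^2/2K}}{\sum_{m\in\mathbb Z}e^{(\vartheta-1/2K)m^2}} .$$
If $\vartheta\le\vartheta_0(K,\alpha)$, then $(1-\alpha)\varphi_1\le\sum_b\chi_b\le\varphi_1$. A different Gaussian mixture for Bessel weights is used in [13].

Call $e$ *eligible* if it decouples and $\vartheta\le\vartheta_0$. For an eligible bond write $\varphi=\sum_b\chi_b+\text{remainder}$, and again record the choice. Given $J$, the remainder has probability at most
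$$\alpha+\kappa'(J^2+4zz'). \tag{6}$$
A bond is *free* if it chooses some $\chi_b$. All other bonds form the frozen set $\mathcal F$. Given all data except the free currents, $M$ gives these currents a weight proportional to $\prod_ee^{-(J_e+b_e)^2/2K}$, with real numbers $b_e$.

*Step 3: faults are sparse.* Let $A_0$ be a large constant depending only on $v_1,v_2$, and put $k_*=pA_0\beta t\rho/\alpha$. Then
$$\kappa k_*^2\le Cz_*^2\alpha^{-5}(\beta\mu)^2=o(1).$$
For large $C_0$, each of the following kinds of *fault* is $C\alpha$-sparse under $\mathbb P$.

1. *A bad cell at time 0.* This is Proposition 3.

2. *A bond with more than $A_0\beta t\rho$ jumps.* Let $N_A$ count the jumps on a set $A$ of bonds. Doubling $t$ on $A$ gives $\mathbb E\,2^{N_A}\le e^{C\beta t\rho|A|}$ by Lemma 1, and $\beta t\rho\ge C_0$. Away from faults 1 and 2, we have $n_x(\tau)\le2\rho$ for all $\tau$.

3. *A site with $n_x(0)+1<\alpha T/\mu$ and no fault 1 or 2 nearby.* Suppose that all sites of $A$ have this fault. Add $j_x\in\{0,\dots,\lfloor T/\mu\rfloor\}$ constant trajectories at each $x\in A$. Since $T/\mu\le\rho$, the integral of the energy rises by at most $C|A|$. After integration over $s$, the combinatorial weight at $x$ is $n_x(0)!/m_x!$, where $m_x\le n_x(0)$ counts the constant trajectories. This weight does not decrease. Each configuration has at least $(T/\mu)^{|A|}$ images, and each image has at most $(\alpha T/\mu)^{|A|}$ preimages. So the probability is at most $(C\alpha)^{|A|}$.

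4. *A site with $s_x/(n_x(0)+1)\notin[\alpha,1/\alpha]$.* Use the independent Gamma laws.

5. *A bond with $k_e>k_*$ and no fault 2.* Use the independent marking and Markov's inequality.

6. *A remainder in (5) with $k_e,k_{e'}\le k_*$.* These choices are conditionally independent, with probability at most $2\kappa k_*^2$.

7. *A remainder in Step 2 with $|J_e|,z_e,z_e'\le Ck_*$.* These choices are conditionally independent, and (6) applies.

Consider a bond with no fault within a fixed distance, and with an endpoint that is filled in the local pattern. For this bond $\Phi\le C$, both amplitudes $s$ are at most $3\rho/\alpha$, and $s_xs_y\ge\alpha^3\rho T/(2\mu)$. Hence
$$z_*/C\le z_e,z_e'\le Ck_* .$$
For large $z_*$ and $C_0$ the bond is eligible, and therefore free.

Away from faults, then, only bonds between two empty sites can be frozen. A plaquette has no such bond in a checkerboard and exactly one in a stripe pattern. So every plaquette in a cluster of size greater than two is near a fault. Proposition 4 applies once $\alpha$ is small.

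*Step 4: conclusion.* Let $G$ be the group underlying $\Gamma(\mathcal F)$, and decompose the free currents into cosets of $G$. Both $\Delta$ and $W$ are constant on each coset.

Let $\gamma$ be a shortest path from $x$ to $y$. Adding $\pm\Gamma(\mathcal F)$ maps the cosets with $\Delta=0$ injectively to cosets with $\Delta=\pm(1_x-1_y)$. Averaging (4) over the sign and using the definition of $\mathcal R$ gives
$$\langle a_x^\dagger a_y\rangle\ge\mathbb E\big[\sqrt{s_xs_y}\,\mathcal R(\Gamma(\mathcal F))\big].$$
Each $s_x$ exceeds $1/10$ with probability at least $9/10$. So the right side is at least $\frac35\cdot\frac1{10}\cdot\frac12(2+|x-y|)^{-\zeta}$.

Now let $\gamma$ be the horizontal loop, and put $p_j=\mathbb P(W=j)$. The same maps and Cauchy-Schwarz give $\sum_j\sqrt{p_{j-1}p_{j+1}}\ge\mathbb E\,\mathcal R\ge1/3$. The left side is at most $3\,\mathbb P(W\ne0)^{1/2}$. Hence $\langle W^2\rangle\ge1/81$. ∎

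### 3.3. Melting

*Proof of (c).* Put $\lambda=T/(tR)$. Then $\lambda\ge C_0/2$ and $\lambda t\le UR$.

In every history contributing to $\operatorname{Tr}a_x^\dagger a_ye^{-\beta H}$, some self-avoiding path $A$ from $x$ to $y$ carries a jump on each of its bonds. Let $H'$ be $H$ with hopping $\lambda t$ on $A$. By positivity and Lemma 1, these histories have total weight at most
$$\lambda^{-|A|}\operatorname{Tr}a_x^\dagger a_ye^{-\beta H'}\le CR\,(C/\lambda)^{|A|}\operatorname{Tr}e^{-\beta H}.$$
Summing over $A$ gives the exponential decay.

A history with $W\neq0$ contains such a path of length $L-1$, so $\mathbb P(W\ne0)\le L^2(C/\lambda)^{L-1}$. Doubling $t$ across a vertical seam gives $\langle 2^{|W|}\rangle\le e^{CL}$, and hence $\langle W^4\rangle\le CL^4$. By Cauchy-Schwarz, $\Upsilon\to0$. ∎

Part (d) is proved in Appendix B. It needs a separate argument because occupations grow like $\sqrt{T/U}$, so the interactions between sites stay comparable to $T$ however large $T$ is.

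## 4. Summary of the phases and their stability

Suppose that $\mu>C_0^2t$ and $t^2>C_0^2U\mu$. Both conditions hold if $\mu/t$ is fixed and large and $U/t$ is small enough. One Hamiltonian then passes through the following nonempty temperature ranges.

| Temperature | Density order | $\langle a_x^\dagger a_y\rangle$ | Stiffness | Phase |
|---|---|---|---|---|
| $C_0\mu\le T\le t^2/(C_0U)$ | CB or STR | at least a power law | positive | SS |
| $C_0t\mu/U\le T\le\mu^2/(C_0U)$ | CB or STR | exponential decay | zero | DW |
| $T\ge C_0\mu^2/U$ | none | exponential decay | zero | NF |

Let $T_{\rm SF}$ and $T_{\rm DW}$ be the suprema of the temperatures at which the stiffness and the density order, respectively, survive as $L\to\infty$. Then
$$\frac{t^2}{C_0U}\le T_{\rm SF}\le\frac{C_0t\mu}{U}<\frac{\mu^2}{C_0U}\le T_{\rm DW}\le\frac{C_0\mu^2}{U}.$$
In particular, for these parameters no temperature gives a homogeneous superfluid.

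## 5. Conclusion

We have proved that checkerboard and striped supersolids exist at positive temperature in the quantum model of [1], and that they melt through a normal solid. The proof holds in the thermodynamic limit and includes the BKT behavior that a finite cluster cannot describe.

The filling must be large, and the constants are not optimized. Density order is proved down to arbitrarily low temperature, but superfluidity only for $T\ge C_0\mu$. We do not treat hardcore bosons, the three and four sublattice supersolids, melting through a superfluid, or the multicritical points found in [1].

## Appendix A. Gaussian currents with frozen bonds

We prove Proposition 4. Spin waves that are constant on smaller defects come from Fröhlich and Spencer [8]. The decomposition of a sparse set into islands follows the method in [14].

### A.1. Two properties of $\mathcal R$

If $\Gamma'\subset\Gamma$ are cosets of closed groups $G'\subset G$, then $\mathcal R(\Gamma)\ge\mathcal R(\Gamma')$. To see this, take the representative $\sigma$ in $\Gamma'$, integrate over $G/G'$, and use Cauchy-Schwarz. In particular,
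$$\mathcal R(\Gamma)\ge e^{-\|\sigma\|_2^2/2K}\qquad\text{for every }\sigma\in\Gamma. \tag{A1}$$

Next let $v\in G$ with $0<\|v\|_2^2\le K$, and put $\epsilon=5e^{-2\pi^2K/\|v\|_2^2}$. Let $\Gamma^+=\Gamma+\mathbb Rv$, and let $\Gamma^-$ consist of the elements of $\Gamma$ that vanish on the support of $v$. Then
$$\mathcal R(\Gamma)\ge(1-\epsilon)\mathcal R(\Gamma^+)+\epsilon\,\mathcal R(\Gamma^-). \tag{A2}$$

For the proof, let $\Theta(b)$ be the sum of the Gaussian over $b+\mathbb Zv$, divided by $\int e^{-\|b+sv\|_2^2/2K}ds$. By Poisson summation, $\Theta$ depends only on $b\cdot v$, and $|\Theta-1|\le\epsilon/2$. Insert
$$1=\frac{1-\epsilon/2}{\Theta}+\chi,\qquad 0\le\chi\le\epsilon,$$
into the integral defining $z_G$. This gives $z_G=z^++z^-$ with $z^-\le\epsilon z_G$.

The function $z^+$ is a constant multiple of $z_{G+\mathbb Rv}$. The factor $\chi$ is invariant under flows that vanish on the support of $v$. Taking $\sigma\in\Gamma^-$ when that set is nonempty, we obtain for both signs
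$$\sqrt{z^\pm(b+\sigma)z^\pm(b-\sigma)}\ge\mathcal R(\Gamma^\pm)z^\pm(b).$$
Adding these by Cauchy-Schwarz, and using $\mathcal R(\Gamma^+)\ge\mathcal R(\Gamma^-)$, proves (A2).

We apply (A2) as follows. Let $Q\subset\mathcal P$ lie in one cluster. Let $v=\partial\psi$, where $\psi=1$ on $Q$, $\psi=0$ on $\mathcal P\setminus Q$, and $v=0$ on $\mathcal F$. Then
$$\Gamma^+=\Gamma(\mathcal F,\mathcal P\setminus Q),\qquad\Gamma^-=\Gamma(\mathcal F\cup\operatorname{supp}v,\mathcal P).$$
An *attempt* tosses an independent coin. With probability $1-\epsilon$ it unpins $Q$, and otherwise it freezes the support of $v$. We may also freeze extra bonds at any time. The initial value of $\mathcal R$ is at least the mean of its final value.

### A.2. Removing the pins

First go through the initial clusters of size at most two. If such a cluster $Q$ is still a cluster when its turn comes, make an attempt with $\psi=\mathbf 1_Q$, for which $\|v\|_2^2\le6$.

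Let $X_0$ be the set of plaquettes that now lie in clusters of size greater than two. Each of them was in such a cluster initially or is near a failed attempt. So for any fixed large $L_0$, the set $X_0$ is $L_0^{-8}$-sparse if $\varepsilon_0$ is small and $K_0$ is large. Let $\mathcal F_0$ consist of the inner bonds of the remaining clusters of size two.

Put $L_{k+1}=L_k^{3/2}$. We construct sets $X_k$ and $\mathcal F_k$ with the following property: all pinned plaquettes, and all frozen bonds outside $\mathcal F_k$, lie in the boxes of radius $3L_k$ around the points of $X_k$.

Call $z\in X_k$ *isolated* if no other point of $X_k$ is within $L_{k+1}$. For each isolated $z$, freeze its box and attempt to unpin it, using a function $\psi$ supported within $L_{k+1}/4$ of $z$. These attempts do not interfere with each other or with the other boxes. After a success, remove $z$ and call its box an *island of level $k$*. Let $\mathcal F_{k+1}$ be $\mathcal F_k$ together with the inner bonds of these islands. Let $X_{k+1}$ be a maximal subset of the remaining points with mutual distances greater than $2L_{k+1}$. The property is preserved.

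To construct $\psi$, we show that a dual path with displacement $d$, in the periodic lift to the plane, crosses at least
$$\theta_kd-b_k\quad\text{bonds outside }\mathcal F_k,\qquad\text{where }\theta_k\ge\tfrac14,\quad b_0=\tfrac12,\quad b_{k+1}=5L_k. \tag{A3}$$
For $k=0$ this holds with $\theta_0=1/2$, since a self-avoiding path cannot cross two bonds of $\mathcal F_0$ in a row.

For the induction step, delete successively the part of the path between its first and last visit to each island of level $k$. If $m$ islands are used, there remain $m+1$ pieces. Their total displacement $D$ satisfies $D\ge d-6L_km$ and $D\ge(m-1)L_{k+1}/2$. They cross at least $\theta_kD-(m+1)L_k$ bonds outside $\mathcal F_{k+1}$. This gives (A3) with
$$\theta_{k+1}=\frac{\theta_k-2L_k^{-1/2}}{1+12L_k^{-1/2}},$$
which stays above $1/4$ if $L_0$ is large.

Let $d(f)$ be the least number of bonds outside $\mathcal F_k$ crossed on the way from the box of $z$ to $f$. By (A3), $d(f)\ge|f-z|/4-2L_k$. Let $\psi$ equal 1 for $d\le L_k$, equal 0 for $d\ge L_{k+1}/20$, and be linear in $\log d$ in between. Then $\psi$ has the required support, and $\partial\psi$ vanishes on all frozen bonds. Moreover,
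$$|\partial\psi|\le\frac{C}{(1+|f-z|)\log L_k}\quad\text{near }f,\qquad\text{so}\quad\|\partial\psi\|_2^2\le\frac C{\log L_k}.$$
For large $K_0$, an attempt at level $k$ therefore fails with probability at most $L_k^{-5}$.

Each point of $X_{k+1}$ either failed or has a partner in $X_k$ within $L_{k+1}$. These partners are distinct from each other and from the points of $X_{k+1}$. If $X_k$ is $L_k^{-8}$-sparse, then $X_{k+1}$ is sparse with parameter
$$L_k^{-8}\big(L_k^{-5}+9L_{k+1}^2L_k^{-8}\big)\le L_{k+1}^{-8}.$$

Stop at the first $k$ with $L_{k+1}>L/10$. Then $\mathbb P(X_k\ne\emptyset)\le L^2L_k^{-8}\to0$. Also $\sum_jCL_j^{-6}$ is small. So with probability at least $9/10$ over $\mathcal F$ and the coins, the last set $X_k$ is empty and no $X_j$ has a point within $300L_j$ of $x$ or $y$. For a set of $\mathcal F$ of probability at least $4/5$, this event has conditional probability at least $1/2$. On the event no pins remain. By (A1), it suffices to find a real flow $\gamma+\partial\psi$ of small norm that avoids the frozen bonds.

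### A.3. The final flow

*The loop.* A dual cycle that winds $j$ times vertically crosses at least $|j|L/4$ unfrozen bonds. This follows by applying (A3) to many repetitions of the cycle. Give unfrozen bonds capacity $4/L$ and frozen bonds capacity 0. The capacity of every dual cycle is then at least the flux of $\gamma$ across it. This is the solvability condition for the difference constraints $|\gamma+\partial\psi|\le\text{capacity}$. The resulting flow has squared norm at most 32.

*The path.* Put $r=|x-y|$. Give each unfrozen bond $e$ within $5r$ of $x$ the capacity $C/(1+\operatorname{dist}(e,\{x,y\}))$, and give all other bonds capacity 0. The problem is now planar.

A dual cycle separating $x$ from $y$ meets $\gamma$ at a plaquette $f$, at some distance $d\le r+1$ from $\{x,y\}$. If $d<100$, one of the two bonds it crosses at $f$ is unfrozen. Suppose that $d\ge100$. The cycle encloses $x$ or $y$, so it contains a path from $f$ of displacement $\lfloor d/2\rfloor$ that stays within $d/2$ of $f$. This path meets only islands with $L_j\le d/100$. By (A3) it crosses at least $d/20$ unfrozen bonds.

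Every cut thus has capacity at least 1, for a suitable $C$. The max-flow min-cut theorem gives a unit flow from $x$ to $y$ with squared norm at most $C\log(2+r)$. It lies in a planar box, so it has the form $\gamma+\partial\psi$. ∎

## Appendix B. The normal fluid

We prove (d). Now $R=\sqrt{T/U}$, and in this appendix $\nu=n/R$. Then
$$\beta E=\tfrac12\sum_x\nu_x^2+\sum_{\{x,y\}}v_{xy}\nu_x\nu_y-a\sum_x\nu_x,\qquad a=\frac{\mu+U/2}{\sqrt{TU}},$$
with $v_{xy}\in\{0,v_1,v_2\}$. The quantities $a$, $1/R$ and $\beta tR$ are all $o(1)$.

### B.1. A block without hopping

On an $\ell\times\ell$ block, let $\pi_h$ be the classical measure with weight $\exp(-\beta E-\sum_xh_x\nu_x)$, where all $h_x\ge0$.

**Lemma 5.** *Let $\ell\ge2$, and let $C_0$ be large depending on $\ell$. If $h$ and $h'$ differ at one site $z$, then $\pi_h$ and $\pi_{h'}$ have a coupling with at most $C\log^2\ell$ disagreements on average.*

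*Proof.* Let $\pi$ be the measure with $z$ deleted. The marginal of $\pi_h$ off $z$ has density $f/\pi(f)$ with respect to $\pi$. Here $f\in(0,1]$ is the mean of $\exp(-\nu_z\sum_xv_{zx}\nu_x)$ under the one-site law of $z$. Since the interactions are repulsive, all means of $\nu_x$ are bounded, and Jensen's inequality gives $\pi(f)\ge1/C$.

Let $f_r$ be the conditional expectation of $f$ under $\pi$, given the sites farther than $r$ from $z$. On those sites the total variation distance between $\pi_h$ and $\pi$ is at most $C(\operatorname{Var}f_r)^{1/2}$. The same argument applies to $h'$. It therefore suffices to prove
$$\operatorname{Var}f_r\le e^{-r/C}+o(1)$$
uniformly in $h$, and then to take $r=\lceil C\log\ell\rceil$.

Relative to the product of its one-site laws, $\pi$ has a positive, bounded, continuous density. So $\operatorname{Var}f_r$ is continuous under weak convergence of the one-site laws. By compactness we may take $a=0$, continuous variables $\nu_x\ge0$, and $h_x\in[0,\infty]$. Sites with $h_x=\infty$ are deleted.

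In the variables $u=\log\nu$, the potential is
$$\sum_x\big(\tfrac12e^{2u_x}+h_xe^{u_x}-u_x\big)+\sum_{\{x,y\}}v_{xy}e^{u_x+u_y}.$$
Its Hessian is at least $\operatorname{diag}(2\nu_x^2)$. The Brascamp-Lieb inequality [15] gives $\operatorname{Var}\phi\le\frac12\mathbb E\sum_x(\partial\phi/\partial\nu_x)^2$, for $\pi$ and for its conditional measures.

The function $f_r$ depends only on the sites at distance $r+1$. For such a site $x$,
$$\frac{\partial f_r}{\partial\nu_x}=-\sum_{|y-z|=r}v_{xy}\operatorname{Cov}_r(f_{r-1},\nu_y),$$
where the subscript denotes conditioning on the sites farther than $r$. The conditional covariance matrix of $\nu$ is at most $1/2$. Therefore
$$\operatorname{Var}f_r\le C\,\mathbb E\operatorname{Var}_rf_{r-1}=C(\operatorname{Var}f_{r-1}-\operatorname{Var}f_r),$$
and the variance decays geometrically. ∎

### B.2. Restoring the hopping

We use the Feynman loop representation [16]. A loop has duration $j\beta$ and symmetry factor $1/j$. The loops without jumps at $x$ combine into an occupation number $m_x$ with counting measure, because the symmetry factors of all cycle types sum to one.

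Include the self-interaction of every other loop in its intensity. If a loop spends time $\beta Ry$ at a site, Jensen's inequality bounds its on-site action from below by $y^2/2-ay\ge y-2$. The intensity of loops that visit a given site and have $k$ jumps is thus at most
$$k\,4^ke^{2k}\sum_{j\ge1}\frac{(j\beta t)^k}{j\,k!}e^{-j/R}\le(8e^2\beta tR)^k. \tag{B1}$$
All remaining interactions are repulsive. So the factorial moments of the loop process are bounded by products of these intensities, also in the conditional laws used below.

We apply block dynamics and path coupling [17]. At rate one, each $\ell\times\ell$ block $B$ resamples its occupations $m_x$ and the loops meeting it from their conditional law. Define a path metric in which changing one $m_y$ costs 1, and adding or removing a loop costs the number of sites it visits.

Take two configurations that differ by one such move. Let $D$ be the set of sites involved, so that their distance is $|D|$. There are three kinds of block.

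- **$B$ meets $D$.** The two conditional laws agree, and the distance drops to zero. There are at least $\ell^2$ such blocks.
- **$B$ is at distance 1 from $D$.** By (B1), conditioning on the absence of loops meeting $B$ changes each law by $o(1)$ in transport distance. The conditioned laws have the form $\pi_h,\pi_{h'}$, with fields that differ only next to $D$. By Lemma 5, these blocks together add at most $C\ell|D|\log^2\ell$ to the mean distance.
- **$B$ is at distance $k\ge2$ from $D$.** The laws agree once we condition on no resampled loop coming within distance 1 of $D$. By (B1) and Cauchy-Schwarz, this conditioning costs $o(1)e^{-k}$. There are at most $C(\ell+k)|D|$ such blocks.

Choose $\ell$ large and then $C_0$ large. The dynamics then contracts Lipschitz constants at rate at least $\ell^2/2$. It is reversible, all bounded functions are Lipschitz, and the metric has a finite second moment. By the spectral theorem, its gap is at least $\ell^2/2$.

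Apply the resulting Poincaré inequality to $\sum_xe^{iQ\cdot x}n_x(0)$, which has mean zero for $Q\ne0$. The part of this sum that a block resamples is bounded by $\sum_{x\in B}m_x$ plus the sum of $j$ over the loops meeting $B$. Its second moment is at most $CR^2$, by Lemma 1 and by the sum in (B1) with a factor $j^2$ inserted. There are $L^2$ blocks, so $L^4\mathsf S(Q)\le CL^2T/U$. ∎
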